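\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theoremM}{Theorem}
\newtheorem{probM}[theoremM]{Problem}

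\begin{document}

\title{Universality of Hamiltonian GKM$_3$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of a Hamiltonian GKM$_4$ manifold always comes from a toric variety. We show that the graphs of Hamiltonian GKM$_3$ manifolds, in contrast, encode arbitrary systems of polynomial equations. Some of them belong to no compact complex manifold, and some belong to projective varieties in one prescribed odd characteristic only. We attach a GKM$_3$ graph to a matroid of rank three, classify all varieties and all compact complex manifolds with this graph, and realize it symplectically under a condition which involves only the multiplicative part of the Pl\"ucker relations.
\end{abstract}

\maketitle

\section{Introduction}

A GKM action of a torus $T$ on a closed manifold~\cite{gkm,gz} is recorded by a graph. Its vertices are the fixed points, its edges are the invariant $2$-spheres, and its labels are the isotropy weights. The action is GKM$_j$ if any $j$ weights at a fixed point are linearly independent. Smooth projective varieties are the main source of Hamiltonian examples, which suggests the following problem.

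\begin{probM}\label{prob}
Is the graph of every Hamiltonian GKM$_j$ manifold the graph of a smooth projective variety?
\end{probM}

For $j=2$ the answer is negative, by the examples of Tolman~\cite{to} and Woodward~\cite{wo}; see also~\cite{gkz20}. For $j\geq4$, Goertsches and Solomadin~\cite{gs} proved that the graph extends to a torus graph, which settles the Hamiltonian case of a problem of Masuda. It follows that the graph comes from a toric variety (Proposition~\ref{pr:gkm4}), so the answer is positive over every field.

The remaining class $j=3$ contains the complex Grassmannians and is thus not toric. It is known to be more rigid than the class $j=2$ in several respects; see the finiteness theorems of Konstantis--Sabatini--Zoller~\cite{ksz} and the bounds of Holmes~\cite{ho}. A Hamiltonian GKM$_3$ manifold is not determined by its graph~\cite{gkz22}. To our knowledge, however, no Hamiltonian GKM$_3$ graph was known that does not come from a projective variety. We show that the answer for $j=3$ is negative in the strongest sense (see Section~\ref{sec:univ}).

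\begin{theoremM}\label{thm:univ}
Let $Z$ be an affine scheme of finite type over $\Z$ which has a point of residue characteristic different from $2$. There is a simply connected Hamiltonian GKM$_3$ manifold $M$ whose graph $\Gamma$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For an infinite field $K$, there is a smooth complete variety over $K$ with graph $\Gamma$ if and only if $Z(K)\neq\emptyset$. All such varieties are projective.
\item There is a compact complex manifold with graph $\Gamma$ if and only if $Z(\C)\neq\emptyset$. If $Z(\C)=\emptyset$, then $M$ carries no invariant K\"ahler structure.
\item The varieties with graph $\Gamma$, and their infinitesimal equivariant deformations, are parametrized by a scheme which is smooth and surjective over $Z$.
\end{enumerate}
\end{theoremM}

The hypothesis on $Z$ costs nothing in characteristic zero. Given $f_1,\dots,f_r\in\Z[X_1,\dots,X_s]$, the theorem applies to the scheme $3f_1=\dots=3f_r=0$. It yields a Hamiltonian GKM$_3$ graph which is realized over a field $K\supset\Q$ exactly when the $f_i$ have a common zero in $K^s$.

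We deduce Theorem~\ref{thm:univ} from Mn\"ev's universality theorem~\cite{mn,la} and the two results below. They concern a signed GKM$_3$ graph $\Gamma(\m)$ of valency $2N-5$, with labels in a lattice of rank $N-1$, which we attach to a simple rank three matroid $\m$ on $N$ points. The matroid has to satisfy a mild nondegeneracy condition (Definition~\ref{def:adm}), which can always be achieved by adding two points in general position. The first result is a complete classification (see Section~\ref{sec:alg}).

\begin{theoremM}\label{thm:alg}
Let $R$ be a field or an Artinian local ring. The isomorphism classes of smooth proper $T$-schemes over $R$ with graph $\Gamma(\m)$ are in natural bijection with the equivalence classes of realizations of $\m$ over $R$. All these schemes are projective. Every compact complex manifold with graph $\Gamma(\m)$ is equivariantly biholomorphic to one of them, with $R=\C$.
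\end{theoremM}

The second result says that a symplectic realization requires much less (see Section~\ref{sec:ham}).

\begin{theoremM}\label{thm:ham}
Suppose that $\m$ has a multiplicative realization in the sense of Definition~\ref{def:mult}. This holds if $\m$ is orientable, or realizable over some field of characteristic different from $2$. Then $\Gamma(\m)$ is the graph of a simply connected Hamiltonian GKM$_3$ manifold.
\end{theoremM}

For example, the non-Pappus matroid gives a Hamiltonian GKM$_3$ action of $T^8$ in dimension $26$ whose graph is not realized over any field (Corollary~\ref{cor:ex}).

The varieties in Theorem~\ref{thm:alg} are resolutions of the intersections $\sum_l x_ly_la_l=0$ in $\PP^{N-1}\times\PP^{N-1}$, where the vectors $a_l$ realize $\m$. Conversely, we recover these vectors from the transition maps between the linear charts at the fixed points. To prove Theorem~\ref{thm:ham} we let the $a_l$ depend on the value of the momentum map. At any one value, the only lines of $\m$ that have to be realized pass through a common point. The topological obstruction to combining these partial realizations is removed by a multiplicative realization.

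Several ideas come from earlier work. The transfer of Mn\"ev's theorem to moduli problems is due to Vakil~\cite{va}, and for toric vector bundles to Payne~\cite{pa}. Our equations are of the kind that define the arrangement varieties of~\cite{hhw}. Configurations moving with the momentum map are modelled on the paintings of Karshon and Tolman~\cite{kt}. Ruberman and Starkston~\cite{rs} showed that pseudoline arrangements can be realized by symplectic spheres in $\C\PP^2$. Multiplicative realizations belong to the theory of the Tutte group of Dress and Wenzel~\cite{dw}.

\section{Graphs, matroids, coordinates}\label{sec:graphs}

In this section we fix the terminology, treat the GKM$_4$ case of Problem~\ref{prob}, and define $\Gamma(\m)$.

\subsection{Definitions and basic facts}

Let $\Lambda$ be a lattice. We write $T$ both for the compact torus and for the split algebraic torus with character lattice $\Lambda$. A function $f$ has \emph{weight} $\deg f\in\Lambda$ if $f(g\cdot y)=(\deg f)(g)\,f(y)$ for $g\in T$.

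\begin{defn}[\cite{gz}]
A \emph{(signed) GKM graph} is a finite connected $n$-valent graph with a map $\alpha$ from its directed edges to $\Lambda$ such that:
\begin{enumerate}
\item $\alpha(\overline e)=-\alpha(e)$;
\item the labels at each vertex are pairwise linearly independent;
\item there is a \emph{connection}, that is, a family of bijections $\nabla_e$ from the edges at the initial vertex of $e$ to those at its terminal vertex, with $\nabla_{\overline e}=\nabla_e^{-1}$, $\nabla_ee=\overline e$ and $\alpha(\nabla_ef)-\alpha(f)\in\Z\alpha(e)$.
\end{enumerate}
It is \emph{GKM$_j$} if any $j$ labels at a vertex are linearly independent. For $j\geq3$ the connection is unique. The \emph{unsigned graph} retains the labels only up to sign.
\end{defn}

A \emph{Hamiltonian GKM$_j$ manifold} is a closed connected symplectic manifold with an effective Hamiltonian $T$-action which has finitely many fixed points and $j$-independent weights, $j\geq 2$. A generic component of the momentum map is a Morse function with even indices. Hence such a manifold is simply connected and has no integral cohomology in odd degrees.

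\begin{defn}\label{def:real}
Let $\Gamma$ be a GKM graph. Let $Y$ be a connected smooth complete variety over a field $K$ with an action of $T$, or a compact connected complex manifold with a holomorphic action of $T$. We say that $Y$ \emph{has graph $\Gamma$} if:
\begin{enumerate}
\item the fixed points are identified with the vertices, and are $K$-rational in the first case;
\item the tangent weights at each vertex are its labels;
\item for every edge $e$, the invariant curve through its initial vertex with tangent weight $\alpha(e)$ contains its terminal vertex.
\end{enumerate}
A smooth proper $T$-scheme over an Artinian local ring has graph $\Gamma$ if its special fibre does. Isomorphisms are required to be equivariant and to respect the identification in (1).
\end{defn}

The next statement is a short consequence of~\cite{gs}; compare also the lifting theorem of McDaniel~\cite{mcd}. We include it for contrast and do not use it later.

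\begin{pr}\label{pr:gkm4}
The graph of a Hamiltonian GKM$_4$ manifold $M^{2n}$ is the graph of a subtorus action on a smooth projective toric variety.
\end{pr}
\begin{proof}
By~\cite[Theorems 2 and 3]{gs}, the fundamental group of the graph is normally generated by its $2$-faces, and $\alpha$ is the projection of a labelling $\widehat\alpha$ with values in $\Z^n$ and the same connection. By~\cite[Section 4]{gs} we may assume that the values of $\widehat\alpha$ at each vertex form a basis.

Along an edge $e$ the momentum map $\mu$ changes by $L(e)\alpha(e)$ with $L(e)>0$. The vectors $L(e)\widehat\alpha(e)$ add up to zero around each $2$-face, since the projection is injective on the plane which they span. Hence $\mu$ lifts to a map $\widehat\mu$ from the vertices to $\R^n$ with these increments.

The number of vertices at which $\eta\circ\widehat\mu$ has a local minimum is the same for all generic linear forms $\eta$ by~\cite{gz}. It equals one when $\eta$ comes from the Lie algebra of $T$. Thus local minima are global. Consequently, the tangent cone of the convex hull of the image of $\widehat\mu$ at $\widehat\mu(p)$ is spanned by the labels at $p$. This hull is a Delzant polytope with the given edge graph.
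\end{proof}

\subsection{The graph of a matroid}

A \emph{simple matroid of rank three} on $I=\{1,\dots,N\}$ is a collection of proper subsets of $I$, called \emph{lines}, such that each line has at least two points and any two points $i\neq j$ lie on exactly one line $\ell(i,j)$. A triple which is not contained in a line is a \emph{basis}. The rank $\rk D$ of a nonempty set $D\subset I$ is $1$ if $D$ is a point, $2$ if $D$ is a larger subset of a line, and $3$ otherwise.

\begin{defn}\label{def:adm}
Such a matroid is \emph{admissible} if every line omits at least three points and every point lies on at least three lines.
\end{defn}

From now on $\m$ denotes an admissible matroid. In particular $N\geq5$.

\begin{defn}
A \emph{realization} of $\m$ over a local ring $R$ is a family $a=(a_l)_{l\in I}$ of vectors in $R^3$ such that $\det(a_i,a_j,a_k)$ is a unit for all bases and zero for all other triples. Realizations are \emph{equivalent} if they differ by the action of $\GL_3(R)\times(R^\times)^I$.
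\end{defn}

Put $n=2N-5$. Let $\eps_l$ be the standard basis of $\Z^I$, and let $\Lambda\subset\Z^I$ consist of the vectors with coordinate sum zero. Take variables $x_l,y_l$ with $\deg x_l=\eps_l$ and $\deg y_l=-\eps_l$.

The \emph{vertices} of $\Gamma(\m)$ are the quadruples $p=(i,j,k,\sigma)$, where $(i,j,k)$ is an ordered basis and $\sigma\in\{+,-\}$. Given $p$, put $\ell=\ell(i,j)$ and
\[
\xi_l=x_l/x_i,\qquad \eta_l=y_l/y_j,\qquad
w=\begin{cases}\xi_k,&\sigma=+,\\ \eta_k,&\sigma=-,\end{cases}\qquad
d_l=\begin{cases}0,&l\in\ell,\\ 1,&l\notin\ell.\end{cases}
\]
The $n$ \emph{coordinates at $p$} are the Laurent monomials
\[
w,\qquad u_l=\xi_l/w^{d_l},\qquad v_l=\eta_l/w^{d_l}\qquad(l\neq i,j,k).
\]
We call $u_l$ and $v_l$ \emph{partners}, and write
\[
z_l=w^{2d_l}u_lv_l,\qquad \tau=\deg z_l=\eps_j-\eps_i,\qquad \nu=\deg w.
\]

There is one \emph{edge} at $p$ for each coordinate $c$, and its label is $\deg c$. For $\sigma=+$ the other end $q$ is given by the following table, in which primes denote coordinates at $q$.
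\begin{equation}\label{eq:table}
\begin{array}{c|l|c|l}
\text{type}&\quad c&q&\text{coordinates at }q\\ \hline
1&u_l,\ l\in\ell&(l,j,k,+)&u'_i=c^{-1},\quad v'_i=\eta_i\\
2&v_l,\ l\in\ell&(i,l,k,+)&v'_j=c^{-1},\quad u'_j=\xi_j\\
3&w&(k,j,i,+)&w'=c^{-1}\\
4&u_l,\ l\notin\ell&(i,j,l,+)&u'_k=c^{-1},\quad v'_k=\eta_k/(cw)\\
5&v_l,\ l\notin\ell&(i,j,l,-)&u'_k=c^{-1},\quad v'_k=\eta_k/(cw)
\end{array}
\end{equation}
The case $\sigma=-$ is obtained by interchanging $x$ and $y$. This symmetry sends $(i,j,k,\sigma)$ to $(j,i,k,-\sigma)$, interchanges $u_l$ and $v_l$, and negates all weights. In proofs we may therefore assume $\sigma=+$.

The coordinate $c^{-1}$ at $q$ belongs to the reversed edge. For types other than $3$, we call its partner the \emph{new coordinate} at $q$. Direct substitution shows:
\begin{equation}\label{eq:old}
\parbox{0.8\textwidth}{every coordinate at $q$ not displayed in~\eqref{eq:table} is the coordinate of the same name at $p$, multiplied by an integer power of $c$.}
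\end{equation}

\begin{lm}\label{lm:mon}
Let $p$ be a vertex.
\begin{enumerate}
\item The weights $\tau$, $\nu$ and $\deg u_l$, $l\neq i,j,k$, form a basis of $\Lambda$.
\item A Laurent monomial in the coordinates at $p$ of weight $s\tau+r\nu$ has the form $w^r\prod_lz_l^{s_l}$ with $\sum_l s_l=s$.
\item For each coordinate $c$ there is a cocharacter which vanishes on $\deg c$ and is positive on the weights of the other coordinates.
\end{enumerate}
\end{lm}
\begin{proof}
The weights $\tau$ and $\nu$ form a basis of $\Lambda\cap\Z^{\{i,j,k\}}$. For $l\neq i,j,k$, the coefficient of $\eps_l$ is $1$ in $\deg u_l$, $-1$ in $\deg v_l$, and $0$ in the weights of the other coordinates. This gives (1) and (2).

For (3) we prescribe the cocharacter on the basis from (1), and use $\deg v_l=\tau-2d_l\nu-\deg u_l$. Give $\tau$ the value $5$. Give $\nu$ the value $0$ if $c=w$, and $1$ otherwise. Then $\tau-2d_l\nu$ has value at least $3$, and we can divide this value between $u_l$ and $v_l$ as required.
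\end{proof}

\begin{pr}\label{pr:graph}
$\Gamma(\m)$ is an $n$-valent GKM$_3$ graph, and the labels at each vertex generate $\Lambda$. For each $m\in I$, the subgraph spanned by the vertices $(i,j,k,\sigma)$ with $m\neq i,j,k$ is connected.
\end{pr}
\begin{proof}
The labels generate $\Lambda$ by Lemma~\ref{lm:mon}(1). By Lemma~\ref{lm:mon}(2), a nontrivial Laurent monomial of weight zero involves at least two of the $z_l$, hence at least four coordinates. So any three labels at a vertex are independent.

Along the edge of $c$, the connection sends $c$ to $c^{-1}$, the partner $c^\sharp$ of $c$ (if there is one) to the new coordinate, and every other coordinate to the one of the same name. The new coordinate has the weight of $cc^\sharp$ for types $1,2$ and the weight of $c^\sharp$ for types $4,5$. Together with~\eqref{eq:old} this gives the required congruences.

Finally let $I'=I$ or $I'=I\setminus\{m\}$, and consider the vertices with $i,j,k\in I'$. Every line omits at least two points of $I'$. Hence the vertices over a fixed pair $(i,j)$ are connected by edges of types $4$ and $5$. For $i'\in I'\setminus\{i,j\}$, an edge of type $1$ or $3$ leads from a vertex over $(i,j)$ to one over $(i',j)$. By symmetry we can change the second index in the same way. These moves connect all ordered pairs.
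\end{proof}

\begin{rem}
The triangle with vertices $(i,j,k,+)$, $(i,j,l,+)$, $(i,j,m,+)$ is a $2$-face. Its monodromy interchanges the transversal edges $v_l$ and $v_m$ at the first vertex. Thus the monodromy hypothesis of~\cite[Theorem 2]{gs} fails for $\Gamma(\m)$.
\end{rem}

\section{Varieties and complex manifolds with graph $\Gamma(\m)$}\label{sec:alg}

Throughout this section $R$ is an Artinian local ring, for instance a field. We construct a scheme $X(a)$ for each realization $a$, and then show that there are no others.

\subsection{The varieties $X(a)$}\label{ssec:X}

Let $P=\PP^{N-1}\times\PP^{N-1}$, with homogeneous coordinates $x_l$ and $y_l$ and with the $T$-action given by their weights. The \emph{support} of a point is the set of all $l$ with $x_l\neq0$ or $y_l\neq0$. Let $o_l$ be the unique point with support $\{l\}$, and let $P_\ell$ consist of the points with support in the line $\ell$.

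Two distinct $P_\ell$ meet at most in one of the points $o_l$, and there their tangent spaces intersect trivially. Let $\pi\colon\widehat P\to P$ be obtained by blowing up the $o_l$, and then the strict transforms of the $P_\ell$, which are now disjoint. This is a smooth projective toric scheme over $\Z$. The support of a point of $\widehat P$ is that of its image in $P$.

The complement of the $o_l$ in $P$ is covered by the affine spaces $\{x_iy_j\neq0\}$, $i\neq j$. Such an affine space meets only one centre, namely $P_{\ell(i,j)}$, and does so in a coordinate subspace. Therefore $\widehat P\setminus\pi^{-1}\{o_1,\dots,o_N\}$ is covered by affine spaces $A_p$, one for each vertex $p$. The coordinates of $A_p$ are the $n$ coordinates at $p$ together with the three functions
\[
\eta_i,\qquad\xi_j,\qquad\zeta=\xi_k\eta_k/w^2 .
\]
The exceptional divisor is $\{w=0\}$. All these functions have nonzero weight, so the origin is the only fixed point of $A_p$. We denote it by $p$. By~\eqref{eq:table} and~\eqref{eq:old}, the closure in $\widehat P$ of the axis of a coordinate $c$ at $p$ is a projective line joining $p$ to $q$. We call it an \emph{edge curve}.

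For any family $a$ of $N$ vectors in $R^3$ put $F_a=\sum_lx_ly_la_l$. On $A_p$ we have
\begin{equation}\label{eq:F}
\frac{F_a}{x_iy_j}=\sum_{l\in I}\xi_l\eta_la_l=\eta_ia_i+\xi_ja_j+w^2\zeta a_k+\sum_{l\neq i,j,k}z_la_l .
\end{equation}
If $a$ is a realization, let $X(a)\subset\widehat P_R$ be the schematic closure of $\{F_a=0\}\setminus\bigcup_\ell P_\ell$.

\begin{pr}\label{pr:X}
$X(a)$ is smooth and projective over $R$, and has graph $\Gamma(\m)$.
\end{pr}
\begin{proof}
The closed set $\{F_a=0\}$ contains no $o_l$, so the $A_p$ cover $X(a)$. Write $a_l=C^i_la_i+C^j_la_j+C^k_la_k$, and note that $C^k_l=0$ for $l\in\ell$. By~\eqref{eq:F}, on $\{w\neq0\}$ the equation $F_a=0$ is equivalent to
\[
\eta_i=-\sum_lC^i_lz_l,\qquad \xi_j=-\sum_lC^j_lz_l,\qquad \zeta=-\sum_{l\notin\ell}C^k_lu_lv_l,
\]
where $l\neq i,j,k$ in all sums. These equations define an affine $n$-space in $A_p$, on which $w$ is a coordinate. Hence this space is $X(a)\cap A_p$. It contains the axes of the coordinates at $p$. Finally, $X(a)$ is connected because $\Gamma(\m)$ is.
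\end{proof}

\subsection{Charts and transition maps}

Now let $Y$ be any smooth proper $T$-scheme over $R$ with graph $\Gamma(\m)$. We also allow $Y$ to be a compact complex manifold with this graph. In that case $R=\C$, the action extends to the complex torus, and functions are holomorphic.

By Lemma~\ref{lm:mon}(3), some cocharacter is positive on all tangent weights at a vertex $p$. Therefore the points whose orbit closure contains $p$ form an open set $U_p$, which is equivariantly isomorphic to the tangent space at $p$. Over a field this is the standard consequence of~\cite{su,bb} for attractive fixed points. Over $R$, the same open set is affine, and lifts of the coordinates to functions of the same weights identify it with affine space, by flatness. For a complex manifold one extends a local holomorphic linearization by means of the contracting cocharacter.

Choose linear coordinates on $U_p$ whose weights are the labels at $p$, and call them again $w,u_l,v_l$. Put $z_l=w^{2d_l}u_lv_l$ and
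\[
S_p=\bigoplus_{l\neq i,j,k}Rz_l .
\]
We write $f\sim g$ if $f\in R^\times g$.

\begin{lm}\label{lm:trans}
Consider an edge from $p$ to $q$, with coordinate $c$ at $p$ and $c'$ at $q$. Put $g=c$ for types $1,2,3$, and $g=1$ for types $4,5$.
\begin{enumerate}
\item The open sets $\{c\neq0\}\subset U_p$ and $\{c'\neq0\}\subset U_q$ coincide.
\item We have $c'\sim c^{-1}$, and the formulas~\eqref{eq:old} hold on this set up to factors in $R^\times$. The coordinates on $U_p$ are unique up to such factors.
\item We have $gS_q=S_p$, and $gz'_m\sim z_m$ for every $m$ which occurs in neither $p$ nor $q$.
\item For type $4$, the function $z'_k$ is a linear combination of the $z_m$ with $m\notin\ell\cup\{k\}$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $O$ be the axis of $c$ without the origin. It is also the axis of $c'$ without the origin. By Lemma~\ref{lm:mon}(3), the orbit closure of a point of $U_p$ with $c\neq0$ contains $O$, and hence $q$. So the point lies in $U_q$. The function $c'$ is nonzero there, as it is nonzero on $O$. The converse follows by symmetry. Denote this open set by $U$.

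A function of a given weight on $U$ is a sum of monomials of that weight in the coordinates at $p$, in which only $c$ may have a negative exponent. In the holomorphic case we use the Laurent expansion. Call these monomials \emph{regular}.

(2) Let $f$ be either $1$, or a coordinate different from $c$ and from its partner. Let $h$ be a regular monomial of the same weight as $fc^r$. By Lemma~\ref{lm:mon}(2) we have $h/(fc^r)=\prod z_l^{s_l}$ with $\sum s_l=0$. Each pair of partners has a member different from both $c$ and $f$, and its exponent in $h$ is $s_l$. Thus $s_l\geq0$ for all $l$, and $h=fc^r$. This determines every coordinate at $q$ except the new one, up to a factor in $R$. The factor is a unit, because a coordinate is nonzero on the special fibre. The same argument on $U_p$ shows uniqueness.

(3) In the same way, the regular monomials of weight $\tau$ are exactly the $z_l$. So $S_p$ is the module of all functions of weight $\tau$ on $U$. Likewise $S_q$ is the module of all functions of weight $\tau'$ on $U$. By~\eqref{eq:table} we have $\tau'=\tau-\deg g$, so $gS_q=S_p$. By (2), $gz'_m$ is a unit multiple of a monomial which involves $u_m$. Hence $gz'_m\sim z_m$.

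(4) Here $w'\sim cw$ and $u'_k\sim c^{-1}$, so $z'_k\sim w^2\cdot cv'_k$. Thus $z'_k\in S_p$ is divisible by $w^2$ on $U$. Since $c\neq w$, it involves only those $z_m$ with $d_m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

\begin{thm}\label{thm:class}
Every $Y$ as above is isomorphic to $X(a)$ for a realization $a$ of $\m$ over $R$. Moreover, $X(a)\cong X(b)$ if and only if $a$ and $b$ are equivalent.
\end{thm}
\begin{proof}
We first attach a realization to $Y$, and then show that it determines $Y$.

By Lemma~\ref{lm:trans}, adjacent charts share a dense open set, on which the coordinates of one are Laurent polynomials in those of the other. Since the graph is connected, all $U_p$ have a dense open set in common. Their coordinates generate the same total ring of fractions $\mathcal K$.

Fix a base vertex $p_0$ and put $S=S_{p_0}$. Multiplying the factors $g$ along a path from $p_0$ to $p$ gives an isomorphism $S_p\to S$. We claim that it is independent of the path up to $R^\times$. A closed path gives a unit $h\in\mathcal K$ with $hS=S$. Take two different basis elements $z_l,z_m$ of $S$ and compare monomials in $(hz_l)z_m=(hz_m)z_l$. This shows $hz_l\in Rz_l$, so $h\in R$. The same applies to $h^{-1}$, which proves the claim.

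For $m\in I$ choose a vertex $p$ in which $m$ does not occur, and let $L_m\subset S$ be the image of $Rz_m\subset S_p$. It does not depend on $p$, by Proposition~\ref{pr:graph} and Lemma~\ref{lm:trans}(3). We also regard $L_m$ as a submodule of each $S_p$. By construction and by Lemma~\ref{lm:trans}(4):
\begin{enumerate}[label=(\alph*)]
\item for every basis $B$ we have $S=\bigoplus_{m\notin B}L_m$;
\item for every line $\ell$ and every $k\notin\ell$ we have $L_k\subset\sum_{m\notin\ell\cup\{k\}}L_m$.
\end{enumerate}
Generators of the $L_m$ define a surjection $R^I\to S$, whose kernel $Q$ is free of rank three. Let $a_m\in Q^*\cong R^3$ be the restriction of the $m$-th coordinate function. By (a), the $a_m$ with $m\in B$ form a basis. By (b), there is an element of $Q$ on which $a_k$ is $1$ and all $a_m$ with $m\in\ell$ vanish. These $a_m$ therefore lie in a free summand of rank two. Hence $a$ is a realization of $\m$, and its equivalence class depends only on the isomorphism class of $Y$.

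For $Y=X(b)$, the module $L_m\subset S_p$ is generated by $\xi_m\eta_m$. By~\eqref{eq:F}, the module $Q$ is spanned by the three rows of the matrix $b$. So we recover the class of $b$.

It remains to show that $Y\cong X(b)$ whenever $b$ is equivalent to the realization $a$ attached to $Y$. In that case there is an isomorphism between the modules $S$ of $Y$ and of $X(b)$ which respects all $L_m$. It multiplies the basis elements $z_l$ at $p_0$ by units. After rescaling the $u_l$, it is therefore induced by an equivariant isomorphism of the two charts $U_{p_0}$. We use this isomorphism to identify the two rings $\mathcal K$.

We claim that at every vertex $p$ the coordinates of $Y$ and of $X(b)$ agree up to $R^\times$, and that their submodules $L_m\subset S_p$ agree. This holds at $p_0$. Suppose that it holds at $p$, and let $q$ be adjacent to $p$. By Lemma~\ref{lm:trans}(2), the coordinates at $q$ other than the new one agree up to $R^\times$. The submodules $L_m\subset S_q$ agree too, since they arise from those at $p$ by division by $g$. If there is a new coordinate, let $m$ be its index. It is determined up to $R^\times$ by the other coordinates and by the fact that $z'_m$ generates $L_m$. This proves the claim.

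We obtain equivariant isomorphisms between the charts $U_p$ of $Y$ and those of $X(b)$. They agree generically, and so do their inverses. Since both spaces are separated and smooth over $R$, they glue to an isomorphism $\bigcup_pU_p\cong X(b)$. As $X(b)$ is proper and $Y$ is connected, $\bigcup_pU_p=Y$.
\end{proof}

Proposition~\ref{pr:X} and Theorem~\ref{thm:class} prove Theorem~\ref{thm:alg}. The equations in the proof of Proposition~\ref{pr:X} show that the bijection commutes with change of $R$.

\section{Hamiltonian manifolds with graph $\Gamma(\m)$}\label{sec:ham}

In this section we work over $\C$. We replace a realization of $\m$ by a family of partial realizations, and insert this family into the equation $F_a=0$.

\subsection{Multiplicative and moving realizations}

\begin{defn}[Compare with~\cite{dw}]\label{def:mult}
A \emph{multiplicative realization} of $\m$ is an alternating function $\phi$ from the ordered bases to $\C^\times$ which factors along every line $\ell$ as
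\[
\phi(i,j,k)=\delta_\ell(i,j)\,f_\ell(k)\qquad(i,j\in\ell,\ i\neq j,\ k\notin\ell),
\]
for some functions $\delta_\ell$ and $f_\ell$.
\end{defn}

Equivalently, $\phi(i,j,k)\phi(i,j',k')=\phi(i,j,k')\phi(i,j',k)$ for distinct $i,j,j'\in\ell$ and for $k,k'\notin\ell$. These are the three-term Pl\"ucker relations in which one term vanishes. Lines with two points impose no condition.

\begin{lm}\label{lm:mult}
The matroid $\m$ has a multiplicative realization in each of the following cases:
\begin{enumerate}
\item it is realizable over a field $K$ of characteristic different from $2$;
\item it is orientable;
\item it arises from a matroid with a multiplicative realization by turning a line with three points into a basis.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Since $\C^\times$ is divisible, there is a homomorphism $K^\times\to\C^\times$ which sends $-1$ to $-1$. Compose it with the determinant. (2) Take the chirotope of an orientation; the relations above are part of its axioms~\cite[Chapter 3]{om}. (3) Extend $\phi$ to the new basis as an alternating function. All new lines have two points.
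\end{proof}

Let $\Delta=\{t\in\R_{\geq0}^I\mid\sum t_l=1\}$. For $D\subset I$, let $\Delta^D$ be the face of points with support in $D$.

\begin{defn}
A \emph{moving realization} of $\m$ is a smooth map $a\colon\Delta\to(\C^3)^I$ such that
\begin{equation}\label{eq:moving}
\dim\Span\{a_l(t)\mid l\in D\}=\rk D\qquad\text{whenever }\supp t\subset D\subset I .
\end{equation}
\end{defn}

\begin{pr}\label{pr:moving}
If $\m$ has a multiplicative realization $\phi$, then it has a moving realization.
\end{pr}
\begin{proof}
For a family $a$ of vectors and a basis $B=\{i,j,k\}$, put
\[
\Phi_B(a)=\det(a_i,a_j,a_k)/\phi(i,j,k).
\]
This does not depend on the order of $i,j,k$. Choose distinct complex numbers $\gamma_l$ for the points and distinct complex numbers $\beta_\ell$ for the lines. We define the map first on the vertices of $\Delta$, then on the faces of lines, then on the faces of bases, and finally on the rest.

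\emph{Vertices.} For $i\in I$ define the family $a^i$ by
\[
a^i_i=(1,0,0),\qquad a^i_j=\delta_\ell(i,j)\cdot\Bigl(\frac1{\gamma_j-\gamma_i},\,1,\,\beta_\ell\Bigr)\quad\text{for }j\neq i,\ \ell=\ell(i,j).
\]
It satisfies~\eqref{eq:moving} for all $D$ containing $i$. If $\ell=\ell(i,j)$ and $\ell'=\ell(i,k)$ are different, then
\[
\Phi_{\{i,j,k\}}(a^i)=\delta_{\ell'}(i,k)\,(\beta_{\ell'}-\beta_\ell)/f_\ell(k).
\]
This number is independent of $j\in\ell\setminus\{i\}$, and by symmetry of $k\in\ell'\setminus\{i\}$. Choose a logarithm $\theta_i(\ell,\ell')=\theta_i(\ell',\ell)$ of it.

\emph{Lines.} For a line $\ell$ consider the connected manifold $\mathcal G_\ell=\SL_3(\C)\times\C^I\times(\C^2)^{I\setminus\ell}$. To a point $(h,r,b)\in\mathcal G_\ell$ assign the family
\[
a_l=e^{r_l}\,h(\gamma_l,1,0)\quad(l\in\ell),\qquad a_k=h\bigl(b_k,\,e^{r_k}f_\ell(k)\bigr)\quad(k\notin\ell).
\]
It satisfies~\eqref{eq:moving} for every $D$ which contains two points of $\ell$. For distinct $i,j\in\ell$ choose a logarithm $\kappa_{ij}=\kappa_{ji}$ of $(\gamma_i-\gamma_j)/\delta_\ell(i,j)$. Then, for $k\notin\ell$,
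\[
\Theta_{ij,k}=\kappa_{ij}+r_i+r_j+r_k
\]
is a continuous logarithm of $\Phi_{\{i,j,k\}}$ on $\mathcal G_\ell$.

For $i\in\ell$ the family $a^i$ comes from a point $g_i\in\mathcal G_\ell$. Indeed, in the basis $(1,0,0)$, $(0,1,\beta_\ell)$ of the plane spanned by the $a^i_l$ with $l\in\ell$, the vector $a^i_l$ is a nonzero multiple of $(1,\gamma_l-\gamma_i)$. The other vectors lie outside this plane. We claim that $g_i$ can be chosen such that
\begin{equation}\label{eq:log}
\Theta_{ij,k}(g_i)=\theta_i\bigl(\ell,\ell(i,k)\bigr)\qquad\text{for all }j\in\ell\setminus\{i\},\ k\notin\ell .
\end{equation}
For any choice, \eqref{eq:log} holds modulo $2\pi\sqrt{-1}\,\Z$, and we may change each $r_l$ by an element of this group. First change the $r_j$ with $j\in\ell\setminus\{i\}$ so that $\kappa_{ij}+r_j$ does not depend on $j$. Then change each $r_k$ with $k\notin\ell$ to obtain~\eqref{eq:log}.

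Choose a smooth map $\Delta^\ell\to\mathcal G_\ell$ which equals $g_i$ near each vertex $i$. For instance, let it take a fixed value where all $t_i\leq2/3$, and let it follow a path from this value to $g_i$ as $t_i$ grows from $2/3$ to $1$. Different faces $\Delta^\ell$ meet only in vertices. We thus obtain a map $a$ on $\Sigma=\bigcup_\ell\Delta^\ell$ which satisfies~\eqref{eq:moving}. It has a smooth extension $a^{\mathrm{sm}}$ to $\Delta$: near $\Delta^\ell$ compose with the radial projection onto $\Delta^\ell$, and then multiply by a cutoff function. This is consistent near the vertices, where $a$ is constant.

\emph{Bases.} Let $B=\{i,j,k\}$ be a basis. The three vectors $a_i,a_j,a_k$ define a loop $\partial\Delta^B\to\GL_3(\C)$. The functions $\Theta_{ij,k}$, $\Theta_{jk,i}$, $\Theta_{ki,j}$ are logarithms of $\Phi_B$ on the three sides, and they agree at the corners by~\eqref{eq:log}. So the determinant has winding number zero, and the loop is contractible. Hence $a|_\Sigma$ has a continuous extension $a$ to $\Delta$ such that $\Phi_B(a)\neq0$ on $\Delta^B$ for every basis $B$. Approximating $a-a^{\mathrm{sm}}$ uniformly by a smooth map which vanishes on $\Sigma$, we may assume that $a$ is smooth.

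\emph{The remaining faces.} These are the open faces with support $D$, where $\rk D=3$ and $|D|\geq4$. The families whose vectors indexed by $D$ do not span $\C^3$ form an algebraic set of real codimension $2(|D|-2)$. This exceeds $\dim\Delta^D=|D|-1$. Let $\chi\geq0$ be a smooth function on $\Delta$ with zero set $\Sigma$. By Sard's theorem, for a generic small $b\in(\C^3)^I$ the map $a+\chi b$ avoids this algebraic set on each such open face. It is unchanged on $\Sigma$ and still has $\Phi_B\neq0$ on each $\Delta^B$. Hence it is a moving realization.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ham}}

The following lemma allows the coefficients of an equation to vary arbitrarily fast, provided that they are functions of the momentum map.

\begin{lm}\label{lm:sympl}
Let $T$ act holomorphically on a K\"ahler manifold $(Y,\omega,J)$, with momentum map $\mu$. Let $G(y,\lambda)\in\C^r$ be smooth near $(y_0,\mu(y_0))$ and holomorphic in $y$. Suppose that $G_0=G(\,\cdot\,,\mu(y_0))$ vanishes at $y_0$, and that its differential at $y_0$ is onto and vanishes on the tangent space $V$ of the orbit. Then $y\mapsto G(y,\mu(y))$ is a submersion at $y_0$, and its zero set is symplectic near $y_0$.
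\end{lm}
\begin{proof}
The space $V$ is isotropic. Hence $T_{y_0}Y=V\oplus JV\oplus W$, where $W$ is the orthogonal complement of the complex subspace $V\oplus JV$, and $\ker d\mu=V^\omega=V\oplus W$. The map $dG_0$ is complex linear, so it vanishes on $JV$ and maps $W$ onto $\C^r$. Its kernel $W_0$ in $W$ is a complex subspace.

The differential of $y\mapsto G(y,\mu(y))$ agrees with $dG_0$ on $V\oplus W$. It is therefore onto. Its kernel $H$ satisfies $H\cap(V\oplus W)=V\oplus W_0$, and for every $v\in V$ it contains a vector of $Jv+W$.

Let $v\in H$ be $\omega$-orthogonal to $H$. Pairing with $V$ gives $v\in V\oplus W_0$. Pairing with $W_0$ then gives $v\in V$. Pairing with a vector of $H\cap(Jv+W)$ gives $\omega(v,Jv)=0$, so $v=0$.
\end{proof}

\begin{thm}\label{thm:moving}
If $\m$ has a moving realization $a$, then $\widehat P$ contains a closed connected invariant symplectic submanifold with graph $\Gamma(\m)$, for a suitable invariant K\"ahler form on $\widehat P$.
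\end{thm}
\begin{proof}
Let $\omega_0$ be the sum of Fubini--Study forms on the two factors of $P$, scaled so that the momentum map is
\[
\mu_0(x,y)_l=2\,\frac{|x_l|^2}{\|x\|^2}-\frac{|y_l|^2}{\|y\|^2}.
\]
It takes values in $\mathcal H=\{\lambda\in\R^I\mid\sum\lambda_l=1\}$, a translate of $\mathfrak t^*=\Lambda\otimes\R$. The factor $2$ ensures that $0\notin\mathcal H$.

Choose an invariant K\"ahler form $\omega_1$ on $\widehat P$ with momentum map $\mu_1\colon\widehat P\to\mathfrak t^*$, scaled so that all components of $\mu_1$ are less than $1/(3N)$. Then $\omega=\pi^*\omega_0+\omega_1$ is K\"ahler, with momentum map $\mu=\mu_0\circ\pi+\mu_1\colon\widehat P\to\mathcal H$.

Let $\psi\colon\R\to\R_{\geq0}$ be smooth with zero set $(-\infty,1/(2N)]$. Every $\lambda\in\mathcal H$ has a component which is at least $1/N$. Hence
\[
\rho\colon\mathcal H\to\Delta,\qquad \rho(\lambda)_l=\psi(\lambda_l)\Big/\sum_m\psi(\lambda_m),
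\]
is a smooth map. If $l$ is not in the support of a point $y\in\widehat P$, then $\mu(y)_l<1/(3N)$. Therefore
\begin{equation}\label{eq:supp}
\supp\rho(\lambda)\subset\supp y\qquad\text{for all $\lambda$ near $\mu(y)$.}
\end{equation}
We abbreviate $a(\rho(\lambda))$ to $a(\lambda)$. Let $M\subset\widehat P$ be the closure of
\[
\bigl\{y\in\widehat P\bigm|\rk(\supp y)=3,\ F_{a(\mu(y))}(\pi(y))=0\bigr\}.
\]
This set is compact and $T$-invariant. We describe it near a point $y_0\in\widehat P$ with support $D$. By~\eqref{eq:supp}, for $\lambda$ near $\mu(y_0)$ the family $a(\lambda)$ satisfies~\eqref{eq:moving} for every set containing $D$.

If $D=\{l\}$, then $a_l(\mu(y_0))\neq0$. The equation fails near $y_0$, so $y_0\notin M$.

If $\rk D=3$, choose a chart $A_p$ containing $y_0$. The $\xi_l$ with $l\neq i$ and the $\eta_l$ with $l\neq j$ are local coordinates at $y_0$. Near $y_0$ the set $M$ is defined by $G(y,\mu(y))=0$, where
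\[
G(y,\lambda)=\sum_l\xi_l\eta_l\,a_l(\lambda).
\]
For each $l\in D$, one of the partial derivatives of $G$ in these coordinates at $y_0$ is $a_l$ times a nonzero scalar. So the differential in $y$ is onto. The components of $G$ have weight $\tau$, so at a zero the differential vanishes along the orbit. Thus Lemma~\ref{lm:sympl} applies if $y_0\in M$.

If $\rk D=2$, again choose a chart $A_p$ containing $y_0$. Then $i,j\in D\subset\ell$ and $w(y_0)=0$. For $\lambda$ near $\mu(y_0)$, the $a_l(\lambda)$ with $l\in\ell$ span a plane $\Pi(\lambda)$. This plane is already spanned by those with $l\in D$, and it does not contain $a_k(\lambda)$. Write $a_l=\overline a_l+C_la_k$ with $\overline a_l\in\Pi$. Both terms depend smoothly on $\lambda$. Put
\[
G(y,\lambda)=\sum_l\xi_l\eta_l\,\overline a_l(\lambda)+\Bigl(\zeta+\sum_{l\notin\ell\cup\{k\}}C_l(\lambda)\,u_lv_l\Bigr)a_k(\lambda).
\]
Multiplying the second summand by $w^2$ gives~\eqref{eq:F}. Hence $G$ and $F_{a(\lambda)}$ have the same zeros where $w\neq0$.

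On $\{w=0\}$ the first summand is $\sum_{l\in\ell}\xi_l\eta_la_l$. As before, its partial derivatives at $y_0$ span $\Pi$. Moreover $\partial G/\partial\zeta=a_k$. Hence the differential of $(G,w)$ in $y$ is onto. The two summands of $G$ take values in complementary subspaces and have weights $\tau$ and $\tau-2\nu$. If $G(y_0,\mu(y_0))=0$, then Lemma~\ref{lm:sympl} therefore applies both to $G$ and to $(G,w)$. It shows that $\{G(y,\mu(y))=0\}$ is a symplectic submanifold near $y_0$, in which the points with $w\neq0$ are dense. So it coincides with $M$ near $y_0$. If $G(y_0,\mu(y_0))\neq0$, then $y_0\notin M$.

Thus $M$ is a closed symplectic manifold of dimension $2n$, with a Hamiltonian $T$-action, and it is covered by the $A_p$. On the axis of a coordinate at $p$, the functions $\zeta$, $\xi_l\eta_l$ and $u_lv_l$ all vanish. Hence $M$ contains all vertices and all edge curves, whatever the coefficients are. It has no other fixed points.

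At a vertex $p$ we have $d\mu=0$ and $D=\{i,j\}$. So $a_i,a_j,a_k$ are independent, and $T_pM$ is the complex subspace $d\eta_i=d\xi_j=d\zeta=0$. Its weights are the labels at $p$. By Proposition~\ref{pr:graph} the action is effective and has $3$-independent weights, and its graph is $\Gamma(\m)$. Every component of $M$ contains a fixed point and the graph is connected, so $M$ is connected.
\end{proof}

Lemma~\ref{lm:mult}, Proposition~\ref{pr:moving} and Theorem~\ref{thm:moving} prove Theorem~\ref{thm:ham}.

\section{Universality}\label{sec:univ}

In this section we prove Theorem~\ref{thm:univ}. An invariant K\"ahler structure on $M$ might a priori induce other signs on the labels than the given symplectic form. We exclude this first.

\begin{lm}\label{lm:signs}
If a compact connected K\"ahler manifold with a holomorphic $T$-action has the unsigned graph of $\Gamma(\m)$, then $\m$ is realizable over $\C$.
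\end{lm}
\begin{proof}
After averaging the K\"ahler form, the action is Hamiltonian by~\cite{fr}. Its labels are $s(e)\alpha(e)$, with signs $s(e)=s(\overline e)$. By $3$-independence the connection is that of $\Gamma(\m)$, and the congruences give $s(\nabla_ef)=s(f)$. We show that $s$ is constant.

The vertices over a pair $(i,j)$ span the edge graph of a cross-polytope of dimension at least three, with edges of types $4$ and $5$. Its triangles are $2$-faces, and the connection along one side of a triangle matches the other two sides. Hence all these edges have the same sign $s_{ij}$.

Consider the edge of type $3$ at $(i,j,k,+)$, and choose $l\neq j$ on a third line through $j$. The edge belongs to the $2$-face with vertices
\[
(i,j,k,+),\ (k,j,i,+),\ (k,j,l,+),\ (l,j,k,+),\ (l,j,i,+),\ (i,j,l,+).
\]
The sides have types $3$ and $4$ alternately. Their labels are $\eps_k-\eps_i$, $\eps_l-\eps_i$, $\eps_l-\eps_k$, followed by the negatives of these three. Along the hexagon, $s$ is either constant or alternating. If it were alternating, the sequence of signed labels would have period three. A generic component of the momentum map would then have an even number of local minima on the connected symplectic $4$-manifold belonging to this face. But it has exactly one. So the given edge has sign $s_{ij}=s_{kj}$.

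Together with the symmetric statement for $\sigma=-$, this shows that all edges of types $3,4,5$ have the same sign. The connection along $w$ sends edges of types $1,2$ to edges of types $4,5$. Thus $s$ is constant. After conjugating the complex structure if necessary, Theorem~\ref{thm:alg} applies.
\end{proof}

We use Mn\"ev's theorem~\cite{mn} in the form proved by Lafforgue; see also~\cite{ca}. The \emph{realization scheme} of a matroid is the scheme of its realizations modulo equivalence.

\begin{thm}[{\cite[Th\'eor\`eme I.14]{la}}]\label{thm:mnev}
For every affine scheme $Z$ of finite type over $\Z$ there is a simple matroid of rank three whose realization scheme is isomorphic to an open subscheme of $Z\times\mathbb A^d$, for some $d$, which projects onto $Z$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Take the matroid of Theorem~\ref{thm:mnev} and add two points in general position. The resulting matroid $\m$ is admissible. Each added point replaces the realization scheme by an open subset of a $\PP^2$-bundle over it, and this subset meets every fibre. Hence the realization scheme of $\m$ is smooth and surjective over $Z$. A nonempty open subset of an affine or projective space over an infinite field $K$ has a $K$-point. Therefore $\m$ is realizable over $K$ if and only if $Z(K)\neq\emptyset$.

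By the hypothesis on $Z$, the matroid $\m$ is realizable over some algebraically closed field of characteristic different from $2$. Theorem~\ref{thm:ham} gives a Hamiltonian GKM$_3$ manifold $M$ with graph $\Gamma=\Gamma(\m)$. Statements (i) and (iii) and the first part of (ii) follow from Theorem~\ref{thm:alg}. The second part of (ii) follows from Lemma~\ref{lm:signs}.
\end{proof}

The following examples do not depend on Theorem~\ref{thm:mnev}.

\begin{cor}\label{cor:ex}
\begin{enumerate}
\item There is a Hamiltonian GKM$_3$ action of $T^8$ on a closed $26$-manifold, with $912$ fixed points, whose graph belongs to no compact complex manifold and to no smooth complete variety over any field. No K\"ahler manifold has its unsigned graph.
\item For every odd prime $p$ there is a Hamiltonian GKM$_3$ graph which belongs to a smooth projective variety over a field $K$ if and only if $K$ has characteristic $p$.
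\end{enumerate}
\end{cor}
\begin{proof}
(1) The non-Pappus matroid arises from the real Pappus configuration of nine points by turning one of its nine three-point lines into a basis. It is admissible and has $\binom93-8=76$ bases, so its graph has $12\cdot76=912$ vertices. It has a multiplicative realization by Lemma~\ref{lm:mult}. By the theorem of Pappus it is not realizable over any field. Apply Theorems~\ref{thm:alg} and~\ref{thm:ham} and Lemma~\ref{lm:signs}.

(2) The projective plane over $\mathbb F_p$ is admissible, and it is realizable exactly over the fields of characteristic $p$.
\end{proof}

\begin{rem}
We do not know whether the hypothesis of Theorem~\ref{thm:ham} is necessary. The first case to decide is the Fano plane. By Theorem~\ref{thm:alg}, its graph belongs to a smooth projective variety of dimension $9$ in characteristic $2$, and to none in any other characteristic. We also leave open the smallest dimension in which Problem~\ref{prob} has a negative answer for $j=3$, and the answer for the positive monotone manifolds of~\cite{ksz}.
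\end{rem}

\end{document}
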